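# A short proof of the phase transition for Mean-Field empirical Bayes in linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Deb showed that the variational empirical Bayes (vEB) estimator of a parametric prior in random-design linear regression is efficient when $p\ll n^{2/3}$, and carries a bias of order $p/n$ in higher dimensions. We give a short, self-contained proof of this theorem. One Lindeberg replacement over the rows of the design reduces the problem to an i.i.d. Gaussian sequence model with slightly inflated noise, where classical M-estimation applies. The matching information bound follows by placing the regression between two sequence models. The proof needs fewer assumptions, extends the information bound to all $p=o(n)$, and corrects a factor $\sigma^{-4}$ in the bias constant.

## 1. Introduction

We study the Bayesian linear model
$$y=X\beta+\sigma\varepsilon,\qquad \beta_1,\dots,\beta_p\overset{\text{i.i.d.}}{\sim}\mu_{\theta_0},\qquad \varepsilon\sim N(0,I_n).\tag{1.1}$$
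The $n\times p$ design $X$ is random, $X,\beta,\varepsilon$ are independent, and $\sigma>0$ is known. The parameter $\theta_0\in\Theta\subset\mathbb R^k$ is to be estimated. The marginal likelihood $m_\theta(y)$ is a $p$-dimensional integral, and the vEB estimator $\hat\theta$ maximizes a Mean-Field surrogate for it. The main theorem of Lee and Deb [13] answers two questions:

(a) What is the limit law of $\hat\theta$, given the design?

(b) How much information about $\theta_0$ do the data contain?

Our purpose is to reach both answers by an elementary route.

### 1.1. Organization and summary of main results

The following informal statement combines Theorems 3.1 and 3.2 below, which correspond to Theorems 3.3 and 3.5 of [13].

**Theorem.** *Suppose the design has i.i.d. entries, the prior family is regular, and $p=o(n)$. If $p\ll n^{2/3}$, then $\sqrt p(\hat\theta-\theta_0)$ is asymptotically normal given $X$, and its variance attains the Cramér–Rao bound. If $p\gg n^{2/3}$, then $(n/p)(\hat\theta-\theta_0)$ converges to an explicit constant.*

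The proof rests on two observations.

First, $X^\top y$ is a sum over the rows of $X$, and the summands are independent given $\beta$. Replacing them one at a time by Gaussian vectors turns $X^\top y$ into $\beta$ plus independent noise of variance $\sigma^2+(p/n)\mathbb E\beta_1^2$. The estimator ignores the second term, which causes a bias of order $p/n$. This bias overtakes the sampling error $p^{-1/2}$ at $p\asymp n^{2/3}$.

Second, adding independent noise cannot increase Fisher information. The information in the regression therefore lies between that of two sequence models, whose noise levels are set by the extreme eigenvalues of $X^\top X$.

Section 2 defines the estimator and Section 3 states the results. Appendix A deduces them from three lemmas, which are proved in Appendix B.

### 1.2. Related works

#### 1.2.1. The original proof

The theorem is due to Lee and Deb [13], and we know of no other proof. They condition on $(X,\beta)$ and apply a second-order Poincaré inequality to the score. They then estimate its covariance pair by pair, and expand its mean using a combinatorial moment calculation. For the information bound they apply Stein's method to the posterior, using estimates for random field Ising models from [14]. None of these steps is needed here. We retain their outer M-estimation argument and their formula for the information in terms of posterior moments, and we prove both.

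#### 1.2.2. Empirical Bayes in regression

The variational method goes back to [4, 11], and its consistency was studied in [16]. More recently, Han and Zhang [9] obtained nonparametric rates by treating regression statistics as a correlated Gaussian sequence. Fan, Shen, Wang and Wu [6] constructed moment estimators for general designs. Those works concern other estimators.

#### 1.2.3. Effective noise and Lindeberg's method

At the level of laws of large numbers, the inflated variance is the first step of state evolution for approximate message passing [2]. The replacement method is Lindeberg's [15]; see [5] for a general form and [12] for regression. Martingale decomposition along rows is standard in random matrix theory [1], and [17] combines replacement with a concentration argument for message passing. Here we run the replacement and the martingale together, at the central limit scale and conditionally on $X$.

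#### 1.2.4. Comparison of experiments

The ordering of linear normal experiments by their Gram matrices is due to Hansen and Torgersen [10]. For the resulting ordering of Fisher information, see [7]. That posteriors under Gaussian noise have Gaussian tails for every prior is also known [8]. We include the short proofs we need.

### 1.3. Notation

Limits are taken as $p\to\infty$, with $n=n(p)\ge p$, and we write $\alpha:=p/n$. The symbol $\nabla$ denotes differentiation in $\theta$, $\preceq$ is the positive semidefinite order, and $Z,Z'$ are standard normal variables independent of everything else.

As in [13], $U_p\mid X\xrightarrow{d}U$ means that the conditional law of $U_p$ converges weakly, in probability. Equivalently, $\mathbb E[e^{\mathrm i\lambda^\top U_p}\mid X]\xrightarrow{P}\mathbb Ee^{\mathrm i\lambda^\top U}$ for every $\lambda$. This implies $U_p=O_P(1)$, and it is unaffected by adding $o_P(1)$. Convergence in probability to a constant is the same with or without conditioning on $X$.

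Write $U=O_*(a)$ if $(\mathbb E|U|^q)^{1/q}\le C_qa$ for every $q\ge 2$, with $C_q$ independent of $n$, $p$ and any row or coordinate index. By the inequalities of Minkowski, Hölder and Jensen, such bounds add, multiply, and survive conditional expectation.

## 2. The variational estimator

**Definition 2.1 (vEB estimator).** Set
$$w:=\frac{X^\top y}{\sigma^2},\qquad d_i:=\frac{(X^\top X)_{ii}}{\sigma^2},\qquad f_\theta(t,d):=\log\int e^{tb-db^2/2}\,d\mu_\theta(b).\tag{2.1}$$
The vEB estimator is any measurable choice of
$$\hat\theta\in\operatorname*{arg\,max}_{\theta\in\Theta}\ \frac1p\sum_{i=1}^p f_\theta(w_i,d_i).\tag{2.2}$$

If the columns of $X$ were orthogonal, this would be the maximum likelihood estimator. See [13, Section 2] for its variational derivation.

## 3. Limit distribution and Fisher optimality

**Assumption 3.1 (Design).** The entries of $\sqrt nX$ are i.i.d. from a fixed sub-Gaussian law with mean zero and variance one, and $p=o(n)$.

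**Assumption 3.2 (Prior).** The laws $\mu_\theta$ have densities $e^{\ell(\theta;b)}$ with respect to one base measure, on a common support. With $B\sim\mu_{\theta_0}$:

- **R0.** The map $\theta\mapsto\mu_\theta$ is injective.
- **R1.** $\Theta$ is compact and $\theta_0$ is an interior point.
- **R2.** Each $\ell(\cdot\,;b)$ is twice continuously differentiable.
- **R3.** $\mathbb E\nabla\ell(\theta_0;B)=0$ and $I(\theta_0):=\operatorname{Var}\nabla\ell(\theta_0;B)=-\mathbb E\nabla^2\ell(\theta_0;B)\succ0$.
- **R4.** $\|\nabla\ell(\theta;b)\|+\|\nabla^2\ell(\theta;b)\|\le C(1+|b|^r)$ for some $C,r$ and all $\theta,b$.
- **R5.** $B$ has moments of all orders.

These conditions are implied by Assumptions 3.1–3.4 of [13]. We do not need third derivatives of $\ell$, or their condition R6 on tilted priors.

### 3.1. Upper bound

**Definition 3.1.** Let $\rho:=\mathbb EB^2$, $W:=\sigma^{-2}B+\sigma^{-1}Z$ and $G(t):=\mathbb E[\nabla\ell(\theta_0;B)\mid W=t]$. Put
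$$V:=\operatorname{Var}G(W),\qquad \kappa:=\frac{\rho}{2\sigma^4}\,\mathbb E\,G''(W).$$

**Theorem 3.1.** *Under Assumptions 3.1 and 3.2, $V\succ0$ and $\hat\theta-\theta_0=O_P(p^{-1/2}+p/n)$. Moreover:*

*(a) If $p\ll n^{2/3}$, then $\sqrt p(\hat\theta-\theta_0)\mid X\xrightarrow{d}N(0,V^{-1})$.*

*(b) If $p^{3/2}/n\to\delta\in(0,\infty)$, then $\sqrt p(\hat\theta-\theta_0)\mid X\xrightarrow{d}N(\delta V^{-1}\kappa,V^{-1})$.*

*(c) If $n^{2/3}\ll p\ll n$, then $(n/p)(\hat\theta-\theta_0)\mid X\xrightarrow{P}V^{-1}\kappa$.*

**Remark 3.1 (The bias constant).** In [13, Definition 3.1], $\kappa$ is printed without the factor $\sigma^{-4}$. The two versions agree when $\sigma=1$, but in general the factor is necessary. Multiplying $y,\beta,\sigma$ by a constant $c>0$ leaves $\hat\theta$ and $V$ unchanged, while it multiplies $\rho\,\mathbb EG''(W)$ by $c^4$. The discrepancy arises in Appendix C of [13], where the factor $\sigma^{-2}$ in $\sigma^{-2}X^\top X$ is dropped.

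**Example 3.1 (Gaussian variance).** Take $\mu_\theta=N(0,\theta)$, with $\Theta$ a compact interval in $(0,\infty)$. Then $W\sim N(0,v)$ with $v=\sigma^{-2}+\sigma^{-4}\theta_0$, and $G(t)=(t^2-v)/(2\sigma^4v^2)$. Hence $V^{-1}\kappa=\theta_0$ for every $\sigma$. The constant printed in [13] would give $\sigma^4\theta_0$.

### 3.2. Lower bound

Let $\mathcal I_p:=-\mathbb E[\nabla^2\log m_{\theta_0}(y)\mid X]$ be the Fisher information of the data. The Cramér–Rao lower bound on the conditional covariance of an unbiased estimator is $\mathcal I_p^{-1}$.

**Theorem 3.2.** *Under Assumptions 3.1 and 3.2, $\mathcal I_p/p\xrightarrow{P}V$.*

Thus the variance in Theorem 3.1(a) is optimal, and the rate in Theorem 3.1(c) is slower than $\sqrt p$ whenever $\kappa\ne0$. In [13], Theorem 3.2 is proved for priors of bounded support and $p\ll n^{2/3}$.

### 3.3. Removing the bias

Lee and Deb subtract an estimate of the bias and recover the efficient limit for $p\ll n^{3/4}$ [13, Proposition 5.1]. Our proof suggests correcting the noise level instead.

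**Corollary 3.3.** *Define $\hat\theta^{\rm adj}$ by (2.1)–(2.2), with $\|y\|^2/n$ in place of $\sigma^2$. Under Assumptions 3.1 and 3.2, for every $p=o(n)$,*
$$\sqrt p(\hat\theta^{\rm adj}-\theta_0)\mid X\xrightarrow{d}N(0,V^{-1}).$$

## 4. Discussion

(a) *Proportional asymptotics.* Our comparison error is $\sqrt{p/n}$, and the eigenvalues of $X^\top X$ must approach one. Neither half of the argument covers $p\asymp n$.

(b) *Posterior inference.* The results of [13, Section 4] on credible intervals concern the posterior itself. They are separate from the main theorem and are not treated here.

## Appendix A. Proof of main theorems

Dividing $y$ and $\beta$ by $\sigma$, and rescaling the priors accordingly, preserves the assumptions. It also leaves the estimators, $V$, $\kappa$ and $\mathcal I_p$ unchanged. **We therefore take $\sigma=1$ from now on**, so that $w=X^\top y$ and $W=B+Z$.

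We quote two standard inequalities. Burkholder's inequality [3] implies $\|\sum_jU_j\|_{L^q}\le C_q(\sum_j\|U_j\|_{L^q}^2)^{1/2}$ for martingale differences $U_j$ and $q\ge2$. In our notation,
$$\text{a sum of $m$ martingale differences, each }O_*(a),\text{ is }O_*(a\sqrt m).\tag{A.1}$$
By [18, Theorem 4.6.1], with probability at least $1-2e^{-p}$ all singular values of $X$ are within $C\sqrt{p/n}$ of one. Here $C$ depends only on the law of the entries. Hence
$$\|X^\top X-I_p\|_{\rm op}\xrightarrow{P}0.\tag{A.2}$$

The first lemma is the heart of the proof.

**Lemma A.1 (Row replacement).** *The variables $y_j$ and $w_i$ are $O_*(1)$. Let $\tilde w_1,\dots,\tilde w_p$ be i.i.d. copies of $W+\sqrt{\alpha\rho}\,Z'$. Let $g:\mathbb R\to\mathbb R$ be a $C^3$ function whose first three derivatives are bounded by $K(1+|t|)^K$, and set*
$$\Psi(v):=\exp\Big(\frac{\mathrm i}{\sqrt p}\sum_{i=1}^pg(v_i)\Big).$$
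*Then, with constants that depend on $g$ only through $K$,*
$$\mathbb E[\Psi(w)\mid X]-\mathbb E\Psi(\tilde w)=O_*\big(\sqrt{p/n}\big).$$

The other two lemmas concern one-dimensional integrals. Let $\langle\cdot\rangle$ denote the average under the probability measure proportional to $e^{tb-db^2/2}d\mu_\theta(b)$.

**Lemma A.2 (Regularity).** *For $d>0$ and $\theta$ interior to $\Theta$,*
$$\nabla f_\theta=\langle\nabla\ell\rangle,\qquad \nabla^2f_\theta=\langle\nabla^2\ell+\nabla\ell\,\nabla\ell^\top\rangle-\langle\nabla\ell\rangle\langle\nabla\ell\rangle^\top.$$
*On the boundary of $\Theta$, take these formulas as definitions. Let $\phi_\theta(t,d)$ be $f_\theta$, or an entry of $\nabla f_\theta$ or $\nabla^2f_\theta$. Then $\phi$ is jointly continuous, and smooth in $(t,d)$. Moreover, $\phi$ and each of its $(t,d)$-derivatives grow at most polynomially in $t$, uniformly over $\theta\in\Theta$ and $d\in[1/2,2]$.*

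**Lemma A.3 (The scalar model).** *Let $W_d:=dB+\sqrt d\,Z$.*

*(a) We have $\nabla f_{\theta_0}(W_d,d)=\mathbb E[\nabla\ell(\theta_0;B)\mid W_d]$. This vector has mean zero, and its covariance $V_d$ tends to $V$ as $d\to1$.*

*(b) We have $-\mathbb E\nabla^2f_{\theta_0}(W,1)=V\succ0$.*

*(c) The function $\theta\mapsto\mathbb Ef_\theta(W,1)$ has $\theta_0$ as its unique maximizer.*

### A.1. Proof of Theorem 3.1

*Step 1: Averages of a fixed function.* Let $g$ be a smooth vector-valued function whose derivatives of all orders grow at most polynomially. Set
$$N_p:=p^{-1/2}\sum_i\big(g(w_i)-\mathbb Eg(\tilde w_1)\big).$$
Apply Lemma A.1 to $\lambda^\top g$ for each $\lambda$, and Lyapunov's central limit theorem to the i.i.d. variables $g(\tilde w_i)$. Since $\operatorname{Var}g(\tilde w_1)\to\operatorname{Var}g(W)$, this gives $N_p\mid X\xrightarrow{d}N(0,\operatorname{Var}g(W))$.

Now expand $\mathbb Eg(W+\sqrt{\alpha\rho}Z')$ by Taylor's theorem. The terms of order one and three vanish, so
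$$\frac1p\sum_ig(w_i)=\mathbb Eg(W)+\frac{\alpha\rho}{2}\,\mathbb Eg''(W)+O(\alpha^2)+\frac{N_p}{\sqrt p}.\tag{A.3}$$

*Step 2: A uniform law of large numbers.* Let $\phi$ be as in Lemma A.2. By (A.1), $d_i-1=O_*(n^{-1/2})$. By (A.2), all $d_i$ lie in $[1/2,2]$ with probability tending to one. On this event the mean value theorem gives
$$\sup_\theta\frac1p\sum_i|\phi_\theta(w_i,d_i)-\phi_\theta(w_i,1)|\le\frac Cp\sum_i|d_i-1|(1+|w_i|)^C=O_P(n^{-1/2}).\tag{A.4}$$

For large $K$, the continuous function $\phi_\theta(t,1)/(1+|t|)^K$ vanishes as $|t|\to\infty$, uniformly in $\theta$. It is therefore uniformly continuous on $\Theta\times\mathbb R$. So for any $\eta>0$, every $\phi_\theta(\cdot,1)$ is within $\eta(1+|t|)^K$ of one of finitely many members of the family. Apply (A.3) to these members, use $p^{-1}\sum_i(1+|w_i|)^K=O_P(1)$, and let $\eta\to0$. Together with (A.4), this yields
$$\sup_{\theta\in\Theta}\Big|\frac1p\sum_i\phi_\theta(w_i,d_i)-\mathbb E\phi_\theta(W,1)\Big|\xrightarrow{P}0.\tag{A.5}$$
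The limit is continuous in $\theta$ by dominated convergence.

*Step 3: M-estimation.* Take $\phi=f$ in (A.5). Lemma A.3(c) and compactness give $\hat\theta\xrightarrow{P}\theta_0$. With probability tending to one, $\hat\theta$ lies in a ball around $\theta_0$ interior to $\Theta$, so the gradient of the objective vanishes at $\hat\theta$.

Integrate the Hessian along the segment from $\theta_0$ to $\hat\theta$. By (A.5) and Lemma A.3(b), its average over the segment tends to $-V$ in probability. Thus
$$\hat\theta-\theta_0=\big(V^{-1}+o_P(1)\big)\,\frac1p\sum_i\nabla f_{\theta_0}(w_i,d_i).\tag{A.6}$$
By (A.4) we may replace $d_i$ by $1$, at a cost of $O_P(n^{-1/2})=o_P(p^{-1/2})$. Apply (A.3) to $g=\nabla f_{\theta_0}(\cdot,1)=G$, for which $\mathbb EG(W)=0$. We obtain
$$\hat\theta-\theta_0=\big(V^{-1}+o_P(1)\big)\Big(\frac{N_p+o_P(1)}{\sqrt p}+\frac pn\big(\kappa+o(1)\big)\Big),\qquad N_p\mid X\xrightarrow{d}N(0,V).$$
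This proves the rate. Multiplying by $\sqrt p$ gives (a) and (b), and multiplying by $n/p$ gives (c). ∎

### A.2. Proof of Theorem 3.2

By (A.2) we may assume that $X^\top X$ is invertible. Fix $X$ and let $\Lambda:=\sum_i\nabla\ell(\theta_0;\beta_i)$. The likelihood has Gaussian decay in $\beta$, so we may differentiate under the integral as in Lemma A.2:
$$\nabla^2\log m_{\theta_0}(y)=\mathbb E\Big[\sum_i\nabla^2\ell(\theta_0;\beta_i)\Bigm|y\Big]+\operatorname{Var}(\Lambda\mid y).$$
By R3 and the law of total variance,
$$\mathcal I_p=\operatorname{Var}\Lambda-\mathbb E\operatorname{Var}(\Lambda\mid y)=\operatorname{Var}\,\mathbb E[\Lambda\mid y].$$

For $\Sigma\succ0$, let $Y_\Sigma$ be $\beta$ plus independent $N(0,\Sigma^{-1})$ noise, and put $J(\Sigma):=\operatorname{Var}\,\mathbb E[\Lambda\mid Y_\Sigma]$. The posterior depends on $y$ only through the least squares estimator, which has the form $Y_{X^\top X}$. Hence $\mathcal I_p=J(X^\top X)$.

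If $\Sigma\preceq\Sigma'$, we can realize $Y_\Sigma$ by adding independent $N(0,\Sigma^{-1}-\Sigma'^{-1})$ noise to $Y_{\Sigma'}$. Then
$$\mathbb E[\Lambda\mid Y_\Sigma]=\mathbb E\big[\mathbb E[\Lambda\mid Y_{\Sigma'}]\bigm|Y_\Sigma\big],$$
so $J(\Sigma)\preceq J(\Sigma')$.

When $\Sigma=dI_p$, the coordinates are independent and $J(dI_p)=pV_d$. Writing $\lambda_\pm$ for the extreme eigenvalues of $X^\top X$, we conclude that
$$V_{\lambda_-}\preceq\mathcal I_p/p\preceq V_{\lambda_+}.$$
Both sides tend to $V$ in probability, by (A.2) and Lemma A.3(a). ∎

### A.3. Proof of Corollary 3.3

Let $\hat\tau:=n/\|y\|^2$ and $\tau:=1/(1+\alpha\rho)$. The new objective is $p^{-1}\sum_if_\theta(\hat\tau w_i,\hat\tau d_i)$. Given $\beta$, the $y_j^2$ are i.i.d. with mean $1+\|\beta\|^2/n$. Applying (A.1) to $\|y\|^2$ and to $\|\beta\|^2$ gives $\hat\tau-\tau=O_P(n^{-1/2})$.

As in (A.4), replacing $(\hat\tau w_i,\hat\tau d_i)$ by $(\tau w_i,\tau)$ changes the averages of $\phi_\theta$ by $O_P(n^{-1/2})$, uniformly in $\theta$. Replacing $\tau$ by $1$ costs a further $O_P(\alpha)$. So (A.5) holds for the new objective, and the argument for (A.6) gives
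$$\sqrt p(\hat\theta^{\rm adj}-\theta_0)=\big(V^{-1}+o_P(1)\big)\Big(\frac1{\sqrt p}\sum_ig_p(w_i)+o_P(1)\Big),\qquad g_p(t):=\nabla f_{\theta_0}(\tau t,\tau).$$
Now $\tau\tilde w_1$ has the law of $W_\tau$. By Lemma A.3(a), $g_p(\tilde w_1)$ has mean exactly zero and covariance $V_\tau\to V$. The growth bounds on $g_p$ are uniform in $p$, so Lemma A.1 and Lyapunov's theorem finish the proof. ∎

## Appendix B. Proof of lemmas

### B.1. Proof of Lemma A.1

Let $x_1,\dots,x_n\in\mathbb R^p$ be the rows of $X$. Put $h_j:=y_jx_j-\beta/n$. Let $\tilde h_1,\dots,\tilde h_n$ be i.i.d. $N\big(0,\frac{1+\alpha\rho}{n}I_p\big)$, independent of everything else. Then $w=\beta+\sum_jh_j$, and we may take $\tilde w=\beta+\sum_j\tilde h_j$. Given $\beta$, these $2n$ increments are independent and centered.

*Step 1: Sizes.* Suppose $a\in\mathbb R^p$ has entries $O_*(1)$ and is independent of $(x_j,\tilde h_j)$. By (A.1),
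$$a^\top x_j=O_*\big(\sqrt{p/n}\big),\qquad a^\top\tilde h_j=O_*\big(\sqrt{p/n}\big).\tag{B.1}$$
Taking $a=\beta$ gives $y_j=O_*(1)$. Hence the entries of $h_j$ and $\tilde h_j$ are $O_*(n^{-1/2})$. By (A.1) again, the entries of $w$ and of the hybrids
$$u_j:=\beta+\sum_{j'<j}h_{j'}+\sum_{j'>j}\tilde h_{j'}$$
are $O_*(1)$.

*Step 2: Telescoping.* Put $\Delta_j:=\Psi(u_j+h_j)-\Psi(u_j+\tilde h_j)$, so that $\Psi(w)-\Psi(\tilde w)=\sum_j\Delta_j$. Let $\mathbb E_j$ denote expectation given $x_1,\dots,x_j$. The variable $\Delta_j$ involves no later row, and $\tilde w$ is independent of $X$. Therefore
$$\mathbb E[\Psi(w)\mid X]-\mathbb E\Psi(\tilde w)=\sum_j\mathbb E_j\Delta_j=\sum_j(\mathbb E_j\Delta_j-\mathbb E_{j-1}\Delta_j)+\sum_j\mathbb E_{j-1}\Delta_j.$$
The first sum on the right is a martingale. By (A.1), it suffices to prove
$$\mathbb E_j\Delta_j=O_*\big(\sqrt p/n\big),\qquad \mathbb E_{j-1}\Delta_j=O_*\big(\sqrt p/n^{3/2}\big).\tag{B.2}$$

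*Step 3: One replacement.* Fix $j$ and drop this index from $u,h,\tilde h,x,y$. Let $\mathcal G$ be generated by $\beta$ and all $(x_{j'},\varepsilon_{j'},\tilde h_{j'})$ with $j'\ne j$. The numbers $a_i:=g'(u_i)$ and $c_i:=g''(u_i)$ are $\mathcal G$-measurable and $O_*(1)$. Define
$$L:=\frac{a^\top h}{\sqrt p}=\frac{y\,a^\top x-a^\top\beta/n}{\sqrt p},\qquad Q:=\frac1{2\sqrt p}\sum_ic_ih_i^2,$$
and define $\tilde L,\tilde Q$ in the same way from $\tilde h$. By Step 1, $L,\tilde L=O_*(n^{-1/2})$ and $Q,\tilde Q=O_*(\sqrt p/n)$. Taylor's theorem gives
$$\frac1{\sqrt p}\sum_i\big(g(u_i+h_i)-g(u_i)\big)=L+Q+O_*\big(\sqrt p/n^{3/2}\big),$$
and likewise for $\tilde h$. This quantity is $O_*(n^{-1/2})$, and its square is $L^2+O_*(\sqrt p/n^{3/2})$. Since $|e^{\mathrm iz}-1-\mathrm iz+z^2/2|\le|z|^3$ for real $z$, we get
$$\Delta_j=\Psi(u)\Big[\mathrm i(L-\tilde L)+\mathrm i(Q-\tilde Q)-\tfrac12(L^2-\tilde L^2)\Big]+O_*\big(\sqrt p/n^{3/2}\big).\tag{B.3}$$
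Here $\Psi(u)$ is $\mathcal G$-measurable and has modulus one.

For the first bound in (B.2), condition on $(\mathcal G,x)$. All terms in (B.3) other than $L$ and $\tilde L$ are already $O_*(\sqrt p/n)$. The conditional mean of $\tilde L$ is zero. Averaging out $\varepsilon_j$ and using (B.1) gives
$$\mathbb E[L\mid\mathcal G,x]=\frac{(\beta^\top x)(a^\top x)-a^\top\beta/n}{\sqrt p}=O_*\big(\sqrt p/n\big).$$

For the second bound, condition on $\mathcal G$ alone. Now $L$ and $\tilde L$ both have mean zero. With $c_4:=n^2\mathbb EX_{11}^4$, independence of the entries of $x$ gives
$$n^2\,\mathbb E[(\beta^\top x)^2xx^\top\mid\beta]=\|\beta\|^2I_p+2\beta\beta^\top+(c_4-3)\operatorname{Diag}(\beta_i^2).$$
Consequently
$$\Gamma:=\mathbb E[hh^\top-\tilde h\tilde h^\top\mid\mathcal G]=\frac{(\|\beta\|^2-p\rho)I_p+\beta\beta^\top+(c_4-3)\operatorname{Diag}(\beta_i^2)}{n^2}.$$
By (A.1), $\|\beta\|^2-p\rho=O_*(\sqrt p)$. So the diagonal entries of $\Gamma$ are $O_*(\sqrt p/n^2)$, and the others are $O_*(1/n^2)$. Summing entry by entry,
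$$\mathbb E[Q-\tilde Q\mid\mathcal G]=\frac{\sum_ic_i\Gamma_{ii}}{2\sqrt p}=O_*\Big(\frac p{n^2}\Big),\qquad \mathbb E[L^2-\tilde L^2\mid\mathcal G]=\frac{a^\top\Gamma a}{p}=O_*\Big(\frac p{n^2}\Big).$$
Since $p/n^2\le\sqrt p/n^{3/2}$, both bounds in (B.2) now follow from the tower property. ∎

### B.2. Proof of Lemma A.2

Consider the integrals $\int q(\theta;b)\,e^{tb-db^2/2}\,d\mu_\theta(b)$, where $q$ is a polynomial in $b$ and the entries of $\nabla\ell$ and $\nabla^2\ell$. By R4 the integrand is bounded, uniformly in $\theta$ and locally uniformly in $(t,d)\in\mathbb R\times(0,\infty)$. By R2 and Scheffé's lemma, $\theta\mapsto\mu_\theta$ is continuous in total variation. So these integrals are jointly continuous, and may be differentiated under the integral sign in $t$ and $d$.

For $q=1$ we may also differentiate twice in $\theta$. Indeed, write the increment of $e^\ell$ or $\nabla e^\ell$ along a segment as the integral of its derivative, and apply Fubini's theorem using the same bound. This proves the stated formulas.

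Every function in the lemma other than $f$ itself is thus a polynomial in averages $\langle q\rangle$. It remains to bound $f$ and the moments $\langle|b|^m\rangle$. By continuity and compactness, $c:=\min_\theta\int e^{-2b^2}d\mu_\theta>0$. For $d\in[1/2,2]$,
$$-\frac{t^2}4-2b^2\ \le\ tb-\frac{db^2}2\ \le\ 2t^2-\frac{b^2}8.$$
Hence $\log c-t^2/4\le f_\theta(t,d)\le2t^2$ and $\langle e^{b^2/8}\rangle\le c^{-1}e^{9t^2/4}$. By Markov's inequality,
$$\langle\mathbf 1_{|b|>s}\rangle\le\min\big(1,\ c^{-1}e^{9t^2/4-s^2/8}\big).$$
Integrating this tail bound gives $\langle|b|^m\rangle\le C_m(1+|t|)^m$. ∎

### B.3. Proof of Lemma A.3

By Bayes' rule, $\langle\cdot\rangle$ at $\theta_0$ is the conditional expectation given $W_d=t$. The formulas of Lemma A.2, the tower property and R3 therefore give the identities in (a) and (b). The limit $V_d\to V$ follows from Lemma A.2, R5 and dominated convergence.

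Convolution with $N(0,1)$ is injective on finite signed measures, because the Gaussian Fourier transform has no zeros. If $v^\top Vv=0$, then $v^\top G(W)=0$ almost surely. This says that the measure $v^\top\nabla\ell(\theta_0;b)\,d\mu_{\theta_0}(b)$ has zero convolution with $N(0,1)$. It therefore vanishes, and R3 forces $v=0$. Thus $V\succ0$.

Finally, $\mu_\theta*N(0,1)$ has density $(2\pi)^{-1/2}e^{-t^2/2+f_\theta(t,1)}$. So $\mathbb Ef_{\theta_0}(W,1)-\mathbb Ef_\theta(W,1)$ is the Kullback–Leibler divergence between $\mu_{\theta_0}*N(0,1)$ and $\mu_\theta*N(0,1)$. By injectivity and R0, it is positive for $\theta\ne\theta_0$. ∎
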